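\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{On tensor products of operators with almost regular spectral asymptotics and non-constancy of the periodic component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main term of the spectral asymptotics is found for the tensor product of any number of compact operators with almost regular marginal asymptotics. No restrictions on the slowly varying factors or on the periods are needed. For Sturm--Liouville problems with arithmetically self-similar singular weights, the periodic component is shown to be non-constant, both for one operator (a conjecture of A.~Nazarov) and for the product of any two operators with equal exponents and commensurable periods. An application to small deviations of the Brownian sheet is given.
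\end{abstract}

\section{Introduction}

All operators below are compact, self-adjoint and nonnegative. For such an operator $\T$, let $\lambda_1\geq\lambda_2\geq\dots$ be its positive eigenvalues and put $\N(t)=\#\{n:\lambda_n>t\}$. The asymptotics
\begin{equation}\label{main}
\N(t)\sim\frac{\varphi(1/t)\,s(\ln(1/t))}{t^{1/p}},\qquad t\to+0,
\end{equation}
is called \emph{almost regular} if $p>0$, $\varphi$ is a slowly varying function (SVF), and $s$ is continuous, positive and periodic. It is \emph{regular} if $s$ is constant. We study the counting function $\N_\otimes$ of a tensor product of such operators. It governs the logarithmic $L_2$-small deviations of Gaussian fields of product type; see the survey \cite{NP}.

Karol', Nazarov and Nikitin \cite{KNN} treated regular factors. Rastegaev \cite{R} treated two almost regular factors $\T$ and $\wt\T$. For equal exponents his results leave three problems.
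\begin{itemize}
\item If $\int^\infty\varphi(\tau)\frac{d\tau}\tau<\infty$, Theorems 6 and 7 of \cite{R} assume that
\begin{equation}\label{extra}
\int_1^\infty\varphi(\sigma)\sup_{\tau>\sigma^2}\frac{\wt\varphi(\tau/\sigma)}{\wt\varphi(\tau)}\,\frac{d\sigma}\sigma<\infty .
\end{equation}
The resulting asymptotics need not be almost regular, so these theorems cannot always be iterated.
\item For incommensurable periods the answer contains an undetermined SVF. It is identified only under additional bounds on $\varphi'$ and $\wt\varphi'$ \cite[Theorems 4, 5 and Remark 4]{R}.
\item For a common period it is not decided whether the periodic component $s_\otimes$ of the product is non-constant \cite[Remark 3]{R}. The question is listed as open in \cite[Remark 14]{NP}.
\end{itemize}

The principal example of \eqref{main} is the Green operator of the equation $-y''=\lambda\mu y$ with an arithmetically self-similar measure $\mu$ \cite{KL,SV}. Nazarov \cite{Naz} conjectured that here $s$ is non-constant unless $\mu$ is the Lebesgue measure (see \cite[Conjecture 1]{R2}). Vladimirov and Sheipak \cite{VSh} proved this for even Cantor ladders. Rastegaev \cite{R2} proved it whenever all adjacent pieces of $\mu$ are separated by gaps. For a one-parameter family of weights without gaps, Sabot showed that the infinite string has Cantor spectrum, see \cite{Sab}. To our knowledge the general case has remained open.

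Our results are as follows.
\begin{enumerate}
\item One formula gives the main term of $\N_\otimes$ for any number of factors, arbitrary SVFs, and arbitrary periodic or almost periodic components (Theorem \ref{Th1}). This settles the first two problems. Without \eqref{extra} a new term appears, and it may dominate.
\item The function $s_\otimes$ is constant if and only if the marginal components have no common nonzero frequency (Corollary \ref{Cor2}). This can happen even for components of the singular type considered in \cite[Remark 3]{R}.
\item For self-similar weights it does not happen:
\begin{enumerate}
\item Nazarov's conjecture for $-y''=\lambda\mu y$ holds for all weights, with or without gaps (Theorem \ref{Th2});
\item $s_\otimes$ is non-constant for every pair of singular arithmetic weights with equal exponents and commensurable periods (Theorem \ref{Th3}).
\end{enumerate}
\end{enumerate}
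For three or more \emph{different} weights we obtain the criterion in item 2, but we do not decide whether degeneration can occur.

Some of the ideas have earlier sources. The splitting of a convolution into two end parts and a middle part is used in \cite{KNN,R} and is standard for long-tailed distributions \cite{FKZ}. The function $u$ of \S5 is the Lyapunov exponent given by the Thouless formula. Lemma \ref{key} is a quantitative analogue of the vanishing of this exponent on the spectrum of a quasicrystal \cite{Lenz}. Its proof uses the alignment of singular directions, as in the avalanche principle \cite{GS}.

In \S2 we collect facts on slowly varying and almost periodic functions, and in \S3 we study convolutions. The general theorem is proved in \S4. Self-similar weights are treated in \S\S5--6, and small deviations in \S7.

We put $\alpha=1/p$. The letters $c$, $C$ stand for positive constants that may change from line to line.

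\section{Auxiliary facts about slowly varying and almost periodic functions}

We may assume that all SVFs are continuous and positive on $[1,\infty)$. Let $\mathcal L$ be the class of functions $\ell$ that vanish for $x<0$, are continuous on $[0,\infty)$ and positive on $(0,\infty)$, and satisfy $\ell(x-y)/\ell(x)\to1$ as $x\to\infty$ for each $y$. The substitution $\ell(x)=\varphi(e^x)$ turns SVFs into elements of $\mathcal L$. It turns the Mellin convolution
$$(\varphi*\wt\varphi)(\tau)=\int_1^\tau\varphi(\sigma)\wt\varphi(\tau/\sigma)\frac{d\sigma}\sigma$$
into the ordinary one. We write $I=\int\ell\leq\infty$, and use tildes and indices in the obvious way.

\begin{proposition}[see \cite{Sen} and {\cite[Theorem 2.2]{KNN}}]\label{SV}
Let $\ell,\wt\ell\in\mathcal L$.
\begin{enumerate}
\item The convergence $\ell(x-y)/\ell(x)\to1$ is locally uniform in $y$. For each $\delta>0$ we have $\ell(x-y)\leq C(\delta)e^{\delta|y|}\ell(x)$ for $x\geq1$, $y\in\mathbb R$.
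\item If $I<\infty$, then $\sum_n\sup_{[n,n+1]}\ell<\infty$.
\item $\ell*\wt\ell\in\mathcal L$ and $\wt\ell=O(\ell*\wt\ell)$ as $x\to\infty$. If $I=\infty$, then $\wt\ell=o(\ell*\wt\ell)$.
\end{enumerate}
\end{proposition}

A function is \emph{almost periodic} (a.p.) if it is a uniform limit of trigonometric polynomials. Its Fourier coefficients
$$\wh s(\omega)=\lim_{R\to\infty}\frac1R\int_a^{a+R}s(x)e^{-i\omega x}dx$$
exist uniformly in $a$ and determine $s$. Its \emph{frequencies} are the $\omega$ with $\wh s(\omega)\ne0$.

With an operator $\T$ we associate the function and the measure
$$g(x)=e^{-\alpha x}\N(e^{-x}),\qquad \m=\sum_n\lambda_n^\alpha\,\delta_{-\ln\lambda_n}=dg+\alpha g\,dx .$$
The product $\T\otimes\wt\T$ corresponds to $g*\wt\m$ and $\m*\wt\m$. If $\m$ is finite, we put $Z(\omega)=\sum_n\lambda_n^{\alpha+i\omega}$. Then
\begin{equation}\label{ghat}
\int g(x)e^{-i\omega x}dx=\frac{Z(\omega)}{\alpha+i\omega}.
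\end{equation}
We say that $\T$ has \emph{type} $(\ell,s)$ if $g\sim\ell s$ as $x\to\infty$, where $\ell\in\mathcal L$, $s$ is a.p., and $\inf s>0$. This includes \eqref{main}. For such an operator $\m([a,a+1])\leq C\ell(a)$ for $a\geq1$, and $\m$ is finite if and only if $I<\infty$. We define
\begin{equation}\label{symbols}
\cc(\omega)=(\alpha+i\omega)\wh s(\omega),\qquad
\rr(\omega)=\begin{cases}Z(\omega)-I\cc(\omega),&I<\infty,\\0,&I=\infty.\end{cases}
\end{equation}

\section{Preliminary facts about the asymptotics of convolutions}

In this section $\wt\T$ has type $(\wt\ell,\wt s)$. A piecewise continuous function has finitely many jumps on each bounded interval. We write $\|h\|_*=\sum_{n\in\mathbb Z}\sup_{[n,n+1]}|h|$.

\begin{lemma}\label{aver}
\begin{enumerate}
\item For each a.p. function $s$ there is an a.p. function $s\diamond\wt s$ with Fourier coefficients $\wh s\,\wt\cc$, and
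$$\lim_{R\to\infty}\limsup_{a\to\infty}\sup_x\Big|\frac1{R\wt\ell(a)}\int_{[a,a+R)}s(x-y)\,\wt\m(dy)-(s\diamond\wt s)(x)\Big|=0 .$$
\item For each piecewise continuous $h$ with $\|h\|_*<\infty$ there is an a.p. function $\mathcal Ah$ with Fourier coefficients $\wt\cc(\omega)\int h(y)e^{-i\omega y}dy$, and $\sup|\mathcal Ah|\leq C\|h\|_*$. If $h$ has compact support, then
$$(h*\wt\m)(x)=\wt\ell(x)\big(\mathcal Ah(x)+o(1)\big),\qquad x\to\infty.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Integration by parts gives
$$\int_{[a,a+R)}e^{-i\omega y}\wt\m(dy)=e^{-i\omega y}\wt g(y)\Big|_a^{a+R}+(\alpha+i\omega)\int_a^{a+R}e^{-i\omega y}\wt g(y)\,dy .$$
Since $\wt g\sim\wt\ell\,\wt s$, the claim follows for $s(x)=e^{i\omega x}$, and hence for trigonometric polynomials. As $\wt\m\geq0$, these satisfy $\sup|s\diamond\wt s|\leq\wt\cc(0)\sup|s|$. Uniform approximation gives the general case.

2. For the indicator of an interval with endpoints $a\leq b$, the claim holds with
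$$\mathcal Ah(x)=\wt s(x-a)-\wt s(x-b)+\alpha\int_a^b\wt s(x-y)\,dy.$$
So it holds for step functions. For every bounded $h$ with compact support, $\limsup_{x\to\infty}|h*\wt\m|/\wt\ell\leq C\|h\|_*$. The supremum of the modulus of an a.p. function equals its upper limit at $+\infty$, so $\sup|\mathcal Ah|\leq C\|h\|_*$ for step functions. It remains to approximate $h$ by step functions in the norm $\|\cdot\|_*$.
\end{proof}

\begin{lemma}\label{conv}
Let $g$ be any piecewise continuous function that vanishes near $-\infty$ and satisfies $g=\ell s+o(\ell)$, where $\ell\in\mathcal L$ and $s$ is a.p. Then, as $x\to\infty$,
$$g*\wt\m=(\ell*\wt\ell)\,(s\diamond\wt s)+\ell\,\sigma+\wt\ell\,\wt\sigma+o(\ell*\wt\ell).$$
Here $\sigma$ is a.p. with Fourier coefficients $\wh s\,\wt\rr$. If $I=\infty$, then $\wt\sigma=0$. If $I<\infty$, then $\wt\sigma$ is a.p. with Fourier coefficients
$$\wt\cc(\omega)\Big(\int g(y)e^{-i\omega y}dy-I\wh s(\omega)\Big).$$
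\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Choose $R\geq1$ such that the upper limit in Lemma \ref{aver}, part 1, is less than $\varepsilon$. Then take $A$ so large that:
\begin{itemize}
\item the supremum in that lemma is less than $\varepsilon$ for $a\geq A$;
\item $|g-\ell s|\leq\varepsilon\ell$ on $[A,\infty)$;
\item $\ell$ and $\wt\ell$ change by a factor of at most $1+\varepsilon$ on each interval of length $R$ in $[A,\infty)$.
\end{itemize}
Split $\int g(x-y)\wt\m(dy)$ at $y=A$ and $y=x-A$, and let $x\to\infty$.

The part $y<A$ equals $\ell(x)\big(\int_{y<A}s(x-y)\wt\m(dy)+o(1)\big)$. The part $y\geq x-A$ equals $\wt\ell(x)(\mathcal Ag_A(x)+o(1))$, where $g_A=g\mathbf 1_{(-\infty,A]}$.

Cut the middle part into blocks of length $R$, starting from $A$. One incomplete block remains, next to $x-A$. By the choice of $R$ and $A$, the middle part equals
$$\big((s\diamond\wt s)(x)+O(\varepsilon)\big)\int_A^{x-A}\ell(x-y)\wt\ell(y)\,dy+O\big(R\,\ell(A)\wt\ell(x)\big),$$
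with constants independent of $\varepsilon$, $R$, $A$. The last integral is
$$(\ell*\wt\ell)(x)-\ell(x)\int_0^A\wt\ell-\wt\ell(x)\int_0^A\ell+o\big(\ell(x)+\wt\ell(x)\big).$$
Adding the three parts, we get
$$g*\wt\m=(\ell*\wt\ell)\big(s\diamond\wt s+O(\varepsilon)+o(1)\big)+\ell\,\sigma_A+\wt\ell\,\big(\wt\sigma_A+O(R\,\ell(A))\big),$$
where
$$\sigma_A=\int_{y<A}s(\cdot-y)\wt\m(dy)-(s\diamond\wt s)\int_0^A\wt\ell,\qquad \wt\sigma_A=\mathcal Ag_A-(s\diamond\wt s)\int_0^A\ell .$$

If $I=\infty$, the whole term containing $\wt\sigma_A$ is $o(\ell*\wt\ell)$ for fixed $A$. If $I<\infty$, then $\|g\|_*<\infty$. Hence, as $A\to\infty$, we have $R\,\ell(A)\to0$ and $\wt\sigma_A\to\wt\sigma$ uniformly, while $\wt\ell=O(\ell*\wt\ell)$. In the same way, either $\ell\sigma_A=o(\ell*\wt\ell)$, or $\wt\m$ is finite and $\sigma_A\to\sigma$ uniformly. Let $x\to\infty$, then $A\to\infty$, then $\varepsilon\to0$.
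\end{proof}

\section{Spectral asymptotics of tensor products}

In a product of operators satisfying \eqref{main}, let $p$ be the least exponent. We combine the factors with larger exponents into one operator $\T_0$. Its eigenvalues satisfy
\begin{equation}\label{T0}
\sum_n\lambda_n^\beta(\T_0)<\infty\quad\text{for some }\beta\in(0,\alpha).
\end{equation}
If there are no such factors, $\T_0$ is the identity on $\mathbb C$ and $Z_0\equiv1$.

\begin{theorem}\label{Th1}
Let $\T_1,\dots,\T_d$ satisfy \eqref{main} with the same $p$, arbitrary SVFs $\varphi_j$, and a.p. functions $s_j$ with $\inf s_j>0$. Let $\T_0\neq0$ satisfy \eqref{T0}. Then the counting function of $\T_0\otimes\T_1\otimes\dots\otimes\T_d$ satisfies, as $t\to+0$,
\begin{equation}\label{formula}
\N_\otimes(t)\sim\frac1{t^{1/p}}\sum_{\emptyset\ne J\subset\{1,\dots,d\}}\varphi_J(1/t)\,s_J(\ln(1/t))\asymp\frac{(\varphi_1*\dots*\varphi_d)(1/t)}{t^{1/p}} .
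\end{equation}
Here $\varphi_J$ is the Mellin convolution of the $\varphi_j$, $j\in J$, and $s_J$ is the a.p. function with Fourier coefficients
\begin{equation}\label{sJ}
\wh s_J(\omega)=\frac{Z_0(\omega)}{\alpha+i\omega}\prod_{j\in J}\cc_j(\omega)\prod_{j\in\{1,\dots,d\}\setminus J}\rr_j(\omega),
\end{equation}
where $\cc_j$ and $\rr_j$ are defined in \eqref{symbols}.
\end{theorem}

\begin{proof}
Put $\ell_J(x)=\varphi_J(e^x)$ and $\Lambda=\ell_1*\dots*\ell_d$. By Proposition \ref{SV}, $\ell_J=O(\Lambda)$. It suffices to prove that the function $g$ of the product satisfies
\begin{equation}\label{ind}
g=\sum_J\ell_Js_J+o(\Lambda),\qquad g\geq c\Lambda\quad\text{for large }x .
\end{equation}

\emph{Step $1$.} Let $\T_0$ be absent. For $d=1$, \eqref{ind} is the hypothesis. Assume \eqref{ind} for $d$ factors, and add the factor $\wt\T=\T_{d+1}$. Write $g=\sum_Jg_J$, where $g_J=\ell_Js_J$ for $J\ne\{1,\dots,d\}$, and the last term absorbs the remainder. Omit those $J$ for which \eqref{sJ} contains a factor $\rr_j$ with $I_j=\infty$, since then $g_J=0$. Apply Lemma \ref{conv} to each $g_J$.

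All errors are $o(\Lambda*\wt\ell)$. The first two terms in the lemma are the terms of \eqref{ind} for $d+1$ factors with indices $J\cup\{d+1\}$ and $J$. We must identify the sum of the third terms with $\wt\ell\,s_{\{d+1\}}$.

If $I_j=\infty$ for some $j\leq d$, every remaining $\ell_J$ has infinite integral, and both expressions vanish. Otherwise $\int\ell_J=\prod_{j\in J}I_j$. By \eqref{ghat}, the sum of the functions $\wt\sigma$ has Fourier coefficients
$$\frac{\wt\cc}{\alpha+i\omega}\Big(\prod_{j\leq d}Z_j-\sum_{J\ne\emptyset}\prod_{j\in J}I_j\cc_j\prod_{j\notin J}\rr_j\Big)=\frac{\wt\cc}{\alpha+i\omega}\prod_{j\leq d}\rr_j ,$$
because $Z_j=\rr_j+I_j\cc_j$. This agrees with \eqref{sJ}.

For the lower bound, Lemma \ref{aver} with $s=1$ gives $R$ and $A$ such that $\wt\m([a,a+R))\geq c\wt\ell(a)$ and $g(a)\geq c\Lambda(a)$ for $a\geq A$. Hence
$$g*\wt\m\geq c\,\Lambda*\wt\ell-C(\Lambda+\wt\ell).$$
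Keeping only the largest eigenvalue of one of the two operators, we also get $g*\wt\m\geq c(\Lambda+\wt\ell)$. A convex combination of these inequalities gives $g*\wt\m\geq c\,\Lambda*\wt\ell$.

\emph{Step $2$.} The factor $\T_0$ replaces $g$ by $g*\m_0$. We argue as in \cite[Theorem 1]{R}. For $\delta=\alpha-\beta$ we have $\int e^{\delta|y|}\m_0(dy)<\infty$ and $g(x-y)\leq Ce^{\delta|y|}\Lambda(x)$. Dominated convergence gives $g*\m_0=\sum_J\ell_J\,(s_J*\m_0)+o(\Lambda)$. Convolution with $\m_0$ multiplies Fourier coefficients by $Z_0$ and preserves the lower bound.
\end{proof}

For two factors the formula can be written in the notation of \cite{R}. Put $s_\otimes=s\diamond\wt s$ and
$$s^*(x)=\sum_n\wt\lambda_n^\alpha s(x+\ln\wt\lambda_n),\qquad \wt s^*(x)=\sum_n\lambda_n^\alpha\wt s(x+\ln\lambda_n).$$

\begin{corollary}\label{Cor1}
Let $\T$ and $\wt\T$ satisfy \eqref{main} with the same $p$. Then
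\begin{equation}\label{two}
t^{1/p}\N_\otimes(t)\sim\big(\varphi*\wt\varphi-\wt I\varphi-I\wt\varphi\big)\,s_\otimes+\varphi\,s^*+\wt\varphi\,\wt s^* ,
\end{equation}
where the SVFs are evaluated at $1/t$ and the periodic functions at $\ln(1/t)$. The terms with $I$ and $\wt s^*$ are omitted if $I=\infty$, and those with $\wt I$ and $s^*$ are omitted if $\wt I=\infty$.

If the periods are incommensurable, then $s_\otimes$ is the constant $\mathfrak C$ equal to $1/p$ times the product of the mean values of $s$ and $\wt s$.
\end{corollary}

\begin{proof}
Formula \eqref{two} is \eqref{formula} for $d=2$. Functions with incommensurable periods have only the frequency $0$ in common.
\end{proof}

In particular, the undetermined SVF in \cite[Theorem 4]{R} always tends to $\mathfrak C$.

\begin{example}
Let $s=\wt s=1$ and $\ell(x)=\wt\ell(x)=\exp\big(-\sqrt x\,(2+\cos(\pi\log_2x))\big)$ for $x\geq1$. Then $\ell\in\mathcal L$ and $I<\infty$. At $x=4^n$ we have
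$$\ell(x)=e^{-3\sqrt x},\qquad(\ell*\ell)(x)\geq c\,\ell^2(x/2)=c\,e^{-\sqrt{2x}}.$$
So the first term of \eqref{two} dominates along this sequence. The formula of \cite[Theorem 7]{R}, which consists of the other two terms, is therefore false without a condition such as \eqref{extra}.
\end{example}

\begin{corollary}\label{Cor2}
In Theorem \ref{Th1}, let $\T_0$ be absent and let all $I_j$ be infinite. Then
$$\N_\otimes(t)\sim\frac{(\varphi_1*\dots*\varphi_d)(1/t)\,s_\otimes(\ln(1/t))}{t^{1/p}},\qquad \wh s_\otimes(\omega)=(\alpha+i\omega)^{d-1}\prod_{j=1}^d\wh s_j(\omega).$$
Thus $s_\otimes$ is constant if and only if $s_1,\dots,s_d$ have no common nonzero frequency. In particular, if $s$ is non-constant and $I=\infty$, all tensor powers of $\T$ have non-constant components.
\end{corollary}

\begin{proof}
All $\rr_j$ vanish, so \eqref{formula} has one term.
\end{proof}

Let $s$ in \eqref{main} have period $T$. The function $\varrho(x)=e^{\alpha x}s(x)$ is the limit of $e^{-\alpha nT}\N(e^{-x-nT})/\ell(nT)$, so it is nondecreasing. Hence
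$$\nu=e^{-\alpha x}d\varrho=ds+\alpha s\,dx$$
is a nonnegative periodic measure, with Fourier coefficients $\cc$. It has bounded density if and only if $s$ is Lipschitz. If $s$ and $\wt s$ have a common period $T$, comparison of Fourier coefficients shows that the measure associated with $s_\otimes$ is
\begin{equation}\label{nuconv}
\nu_\otimes=T^{-1}\,\nu|_{[0,T)}*\wt\nu .
\end{equation}

\begin{example}\label{digits}
Let $\xi_n$ be independent and uniform on $\{0,1\}$. Let $\nu$ and $\wt\nu$ be the $1$-periodic extensions of the distributions of $\sum_{n\geq1}\xi_n4^{-n}$ and $2\sum_{n\geq1}\xi_n4^{-n}$. The function $\varrho(x)=\int_{-\infty}^xe^{\alpha y}\nu(dy)$ and the analogous $\wt\varrho$ are continuous and purely singular. Take operators with $\N(e^{-x})=\varrho(x)+O(1)$ and $\wt\N(e^{-x})=\wt\varrho(x)+O(1)$. The measure \eqref{nuconv} is the Lebesgue measure, so $s_\otimes$ is constant. Thus singularity of $\varrho$ and $\wt\varrho$ does not imply non-constancy.
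\end{example}

\section{Auxiliary facts about self-similar weights}

Let $S_1,\dots,S_m$, $m\geq2$, be affine contractions of $[0,1]$, which may reverse orientation. Their images have disjoint interiors and are numbered from left to right. The first contains $0$ and the last contains $1$. Let $\rho_i>0$, $\sum\rho_i=1$, and let $\mu=\sum\rho_i\,\mu\circ S_i^{-1}$ be the corresponding self-similar probability measure. Put $\tau_i=\rho_i|S_i'|$ and define $\alpha=1/p$ by $\sum\tau_i^\alpha=1$. By the Cauchy inequality, $\alpha<1/2$ unless $\mu$ is the Lebesgue measure. The measure is \emph{arithmetic} if $\tau_i=e^{-k_iT}$ with $T>0$, $k_i\in\mathbb N$ and $\gcd(k_1,\dots,k_m)=1$.

The operator $\T_\mu$ with kernel $\min(x,y)$ in $L_2(\mu)$ is the Green operator of the problem
\begin{equation}\label{string}
-y''=\lambda\mu y,\qquad y(0)=y'(1)=0 .
\end{equation}
Let $N(\lambda)$ count the eigenvalues of \eqref{string} not exceeding $\lambda$. By \cite{KL,SV} (see also \cite[\S1]{R2}),
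$$N(\lambda)\sim F(\lambda):=\lambda^\alpha s(\ln\lambda),\qquad\lambda\to\infty,$$
with a continuous positive $s$. This function is $T$-periodic in the arithmetic case and constant otherwise.

In \S\S5--6 the measure $\mu$ is arithmetic and is not the Lebesgue measure. Put
$$Q(r)=\max_x\nu([x,x+r]),\qquad E=\ln(1/r),\qquad L_n=e^{\alpha nT},\qquad K=\max_i k_i,$$
where $r>0$ is small. Then $cr\leq Q(r)\to0$ as $r\to0$. We write $F(\Delta)$ for the increment of $F$ on an interval $\Delta$. If $|\Delta|\leq2r$ and $\Delta$ lies in a fixed compact subset of $(0,\infty)$, then $F(\Delta)\leq CQ(r)$.

We use the following standard facts about strings (see \cite{KK} and \cite[\S\S1, 3]{R2}).
\begin{itemize}
\item The transfer matrix $M(\lambda):(y(0),y'(0))\mapsto(y(1),y'(1))$ is entire of order at most $1/2$, and $\det M=1$.
\item For real unit vectors $e,e'$, the function $f_{e,e'}=\det(Me,e')$ has only real simple zeros. They are the eigenvalues for the corresponding separated boundary conditions. Their counting function differs from $N$ by at most $2$.
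\item The Pr\"ufer angle $\theta$ of a real solution, $(y,y')\parallel(\sin\theta,\cos\theta)$, is at each point nondecreasing in $\lambda$ and in the initial angle. Adding $\pi$ to the initial angle adds $\pi$ to $\theta$.
\item On $S_i[0,1]$ an affine change of variable gives the equation on $[0,1]$ with parameter $\tau_i\lambda$. By bracketing,
\begin{equation}\label{brack}
N(\lambda)=\sum_iN(\tau_i\lambda)+O(1).
\end{equation}
\end{itemize}

The equation with parameter $e^{nT}\lambda$ is called the equation of \emph{level} $n$. Put $M_n(\lambda)=M(e^{nT}\lambda)$, and let $N_n(\Delta)$ be the number of eigenvalues of \eqref{string} in $e^{nT}\Delta$. Then
$$N_n(\Delta)/L_n\to F(\Delta),\qquad N_n(\Delta)=\sum_iN_{n-k_i}(\Delta)+O(1).$$

Let $W_n$ be the number of words $i_1\dots i_q$ with $k_{i_1}+\dots+k_{i_q}=n$, with $W_0=1$. The corresponding intervals $S_{i_1}\cdots S_{i_q}[0,1]$ have disjoint interiors. Both $W_n$ and $L_n$ satisfy the recurrence $\xi_n=\sum_i\xi_{n-k_i}$ for $n\geq1$. Since the $k_i$ are coprime, $W_n>0$ for all $n\geq n_0$ with some $n_0$. By induction, $W_n\leq L_n$ for all $n$, and $W_n\geq cL_n$ for $n\geq n_0$.

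\begin{lemma}\label{renew}
Let $\xi_n\geq0$, $\xi_n/L_n\to X$, and $|\xi_n-\sum_i\xi_{n-k_i}|\leq B_n$ for $n\geq K$, where $B_n=B+B'n$ with $B,B'\geq0$. Then for $n\geq n_0+2K$
$$\xi_n\leq C(L_nX+B_n),\qquad L_nX\leq C(\xi_n+B_n),$$
where $C$ depends only on $\mu$.
\end{lemma}

\begin{proof}
Let $n>l\geq K$. Iterate the recurrence until all indices are at most $l$. This gives
\begin{equation}\label{iter}
\xi_n=\sum_{i=0}^{K-1}\beta_i\xi_{l-i}+O\Big(\sum_{h=l+1}^nW_{n-h}B_h\Big),\qquad\beta_0=W_{n-l},\quad 0\leq\beta_i\leq W_{n-l+i}.
\end{equation}
The error is $O(L_{n-l}B_l)$. Dividing by $L_{n-l}$ and letting $n\to\infty$, we get
$$c\,\xi_l-CB_l\leq L_lX\leq C\max_{0\leq i<K}\xi_{l-i}+CB_l .$$
For $l\geq2K$ and $0\leq i<K$, formula \eqref{iter} with $l-i$ in place of $l$ gives $\xi_{l+n_0}\geq\xi_{l-i}-CB_l$. The lemma follows.
\end{proof}

Define
$$u(z)=\int_0^\infty\ln|1-z/t|\,dF(t).$$
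This function is subharmonic, with Riesz measure $dF$. It is harmonic off the support of $dF$, and $u(x+iy)$ increases with $|y|$.

\begin{lemma}\label{lyap}
We have $u\geq0$, and $u(x_0)>0$ for some $x_0>0$. Put $\K=[e^{-T}x_0,e^Tx_0]$. Uniformly in $z=x+ir$ with $x\in\K$, in $e,e'$, and in $n\geq n_0+2K$,
\begin{align}
\ln|f_{e,e'}(e^{nT}z)|&=\ln\|M_n(z)\|+O(E+n),\label{entry}\\
\ln\|M_n(z)\|&=\sum_i\ln\|M_{n-k_i}(z)\|+O(E+n),\label{add}\\
\ln\|M_n(z)\|&\geq cL_nu(z)-C(E+n).\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $f_1,f_2$ be entire functions of order less than $1$ with real zeros, whose counting functions differ by a bounded amount. Then for non-real $z$
\begin{equation}\label{compare}
\ln\Big|\frac{f_1(z)}{f_2(z)}\Big|=\ln\Big|\frac{f_1(i)}{f_2(i)}\Big|+O\big(\ln(2+|z|+|\im z|^{-1})\big).
\end{equation}
Indeed, by Hadamard's theorem, the difference of the two logarithms is the integral of $\ln|(z-t)/(i-t)|$ against the difference of the counting measures. This function of $t\in\mathbb R$ vanishes at infinity and has at most three intervals of monotonicity. Its modulus is bounded by the stated error. Integration by parts gives \eqref{compare}.

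The numbers $|f_{e,e'}(i)|$ are bounded and separated from zero by compactness. The entries of $M$ are among the $f_{e,e'}$. So \eqref{compare} gives \eqref{entry}. Let $f$ be the characteristic function of \eqref{string}, so that $f(0)=1$. By \eqref{brack} we may compare $f(z)$ with $\prod_if(\tau_iz)$, which gives \eqref{add}, in fact for all $n\geq K$.

For any non-real $z$, dominated convergence gives
$$\frac{\ln|f(e^{nT}z)|}{L_n}=\int_0^\infty\frac{N(e^{nT}t)}{L_n}\re\frac z{t(z-t)}\,dt\longrightarrow u(z).$$
Hence $L_n^{-1}\ln\|M_n(z)\|\to u(z)$. Now \eqref{lower} follows from Lemma \ref{renew}. Since $\|M_n\|\geq1$, we get $u\geq0$ off the real axis, and on it by monotone convergence. Finally, the mean value of the periodic function $e^{-\alpha x}u(e^x)$ is
$$\alpha\wh s(0)\int_0^\infty\ln|1-t|\,t^{-\alpha-1}dt=\wh s(0)\,\pi\cot\pi\alpha,$$
which is positive because $\alpha<1/2$.
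\end{proof}

The next lemma transfers these estimates to the real axis.

\begin{lemma}\label{real}
There is $\delta>0$ such that, if $r$ is small, $n\geq n_0+2K$ and $L_nQ(r)\leq\delta$, then
$$\ln\|M_n(x)\|=\ln\|M_n(x+ir)\|+O(E),\qquad x\in\K .$$
\end{lemma}

\begin{proof}
Note that $L_n\leq C/r$, so $n=O(E)$. The entries of $M_n$ have real zeros, so $\|M_n(x)\|\leq C\|M_n(x+ir)\|$. We prove the opposite estimate.

Suppose that at level $n$ every pair of separated boundary conditions has an eigenvalue in $\Delta=(x-r,x+r]$. Take $n'\geq n+n_0$. The equation of level $n'$ contains $W_{n'-n}$ non-overlapping affine copies of the equation of level $n$, and each copy has the same property. So on each copy, for any initial angle, the terminal Pr\"ufer angle at $x+r$ exceeds that at $x-r$ by at least $\pi$. By monotonicity these gains add up, and $N_{n'}(\Delta)\geq W_{n'-n}$. Letting $n'\to\infty$, we get $F(\Delta)\geq c/L_n$. For small $\delta$ this contradicts $F(\Delta)\leq CQ(r)$.

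Thus some function $f(z)=f_{e,e'}(e^{nT}z)$ has no zeros in $\Delta$. Let $t_k$ be its zeros, and let $\K'\subset(0,\infty)$ be a fixed compact neighbourhood of $\K$. By Lemma \ref{renew}, each interval of length $r$ in $\K'$ contains at most $C(L_nQ(r)+1)\leq C$ of them. Also $\sum_{t_k\notin\K'}(x-t_k)^{-2}\leq CL_n$. Therefore
$$\ln\Big|\frac{f(x+ir)}{f(x)}\Big|=\frac12\sum_k\ln\Big(1+\frac{r^2}{(x-t_k)^2}\Big)\leq C+Cr^2L_n\leq C .$$
It remains to use $\|M_n(x)\|\geq|f(x)|$ and \eqref{entry}.
\end{proof}

\begin{lemma}\label{key}
There is a constant $C_0$ with the following property. Let $r$ be small, and let $\Delta\subset\K$ be a closed interval such that $u(x+ir)\geq C_0Q(r)E$ for all $x\in\Delta$. Then $F(\Delta)\leq CQ(r)$.
\end{lemma}

\begin{proof}
Let $n$ be the largest integer with $L_nQ(r)\leq\delta$. Then $L_n\asymp1/Q(r)$, and $n\to\infty$ as $r\to0$. Fix a common multiple $P$ of $k_1$, $k_m$ and $k_1+k_m$ with $W_P\geq2$. By Lemmas \ref{lyap} and \ref{real}, for $x\in\Delta$,
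\begin{align}
\ln\|M_l(x)\|&\geq(cC_0-C)E, &&n-P-2K\leq l\leq n,\label{big}\\
\ln\|M_l(x)\|&=\sum_i\ln\|M_{l-k_i}(x)\|+O(E), &&n-P-K\leq l\leq n.\label{nocancel}
\end{align}
The constants here do not depend on $C_0$, which we take large.

\emph{Step $1$.} By \eqref{big}, the direction most contracted by $M_l(x)$ is well defined and continuous in $x\in\Delta$. Let $-w_l^-$ be the increment of its Pr\"ufer angle along $\Delta$. Let $w_l^+$ be the increment of the angle of the direction most contracted by $M_l(x)^{-1}$.

Write $M_l(x)$ as a rotation, followed by a positive diagonal matrix, followed by a rotation, all continuous in $x$. The angles of the two rotations have increments $w_l^-$ and $w_l^+$. The diagonal matrix changes any angle by less than $\pi/2$. So the terminal angle of a solution with fixed initial data has increment $w_l^-+w_l^++O(1)$, that is,
\begin{equation}\label{wind}
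\pi N_l(\Delta)=w_l^-+w_l^++O(1).
\end{equation}

\emph{Step $2$.} Let $n-P-K\leq l\leq n$. Separating the first piece, we write $M_l(x)=BGAG^{-1}$. Here $G$ is a constant positive diagonal matrix, and $\|B\|\leq C\prod_{i\geq2}\|M_{l-k_i}(x)\|$. If $S_1$ preserves orientation, then $A=M_{l-k_1}(x)$. Otherwise $A=\mathsf JM_{l-k_1}(x)^{-1}\mathsf J$, where $\mathsf J=\operatorname{diag}(1,-1)$.

Let $e$ be a unit vector most contracted by $A$. By \eqref{nocancel},
$$|M_l(x)Ge|\leq\frac{C\|B\|}{\|A\|}\leq\frac{e^{CE}\|M_l(x)\|}{\|A\|^2}.$$
The left side is at least $c\|M_l(x)\||\sin\gamma|$, where $\gamma$ is the angle between $Ge$ and the direction most contracted by $M_l(x)$. By \eqref{big}, $|\sin\gamma|<1/2$ on all of $\Delta$ if $C_0$ is large. The matrix $G$ changes increments of angles by at most $\pi$, and $\mathsf J$ changes their sign. Hence
$$w_l^-=\begin{cases}w^-_{l-k_1}+O(1),&S_1'>0,\\ w^+_{l-k_1}+O(1),&S_1'<0,\end{cases}\qquad
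w_l^+=\begin{cases}w^+_{l-k_m}+O(1),&S_m'>0,\\ w^-_{l-k_m}+O(1),&S_m'<0.\end{cases}$$
The second relation follows in the same way from $M_l(x)^{-1}$ and the last piece.

\emph{Step $3$.} These relations imply $w_n^\pm=w_{n-P}^\pm+O(1)$. If $S_1'$ and $S_m'$ are both positive, we iterate with steps $k_1$ and $k_m$. If both are negative, we iterate with step $k_1+k_m$. If $S_1'<0<S_m'$, we iterate $w^+$ with step $k_m$, and then, up to $O(1)$,
$$w_n^-=w^+_{n-k_1}=w^+_{n-k_1-P}=w^-_{n-P}.$$
The fourth case is symmetric.

By \eqref{wind}, $N_n(\Delta)=N_{n-P}(\Delta)+O(1)$. On the other hand, \eqref{iter} gives $N_n(\Delta)\geq2N_{n-P}(\Delta)-C$. So $N_{n-P}(\Delta)\leq C$, and Lemma \ref{renew} yields $F(\Delta)\leq C/L_{n-P}\leq CQ(r)$.
\end{proof}

\section{Non-constancy of the periodic component}

We need the following boundary estimate. If $v\geq0$ is harmonic in the slit disc $\{|z-b|<D\}\setminus[b,b+D)$, then
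\begin{equation}\label{slit}
\min\{v(b-r),\,v(b+ir)\}\geq c\sqrt{r/D}\;v(b-D/2),\qquad0<r\leq D/2 .
\end{equation}
Indeed, the substitution $z=b-w^2$ gives a nonnegative harmonic function in a half-disc, and \eqref{slit} follows from Harnack's inequality and Hopf's lemma.

\begin{theorem}\label{Th2}
Let $\mu$ be an arithmetically self-similar measure other than the Lebesgue measure. Then for small $r$
\begin{equation}\label{Qlow}
Q(r)\geq\frac{c\sqrt r}{\ln(1/r)} .
\end{equation}
In particular, $s$ is not H\"older continuous of any order greater than $1/2$, and so it is not constant.
\end{theorem}

\begin{proof}
Put $\gamma=C_0Q(r)E$. We may assume that $\gamma<u(x_0)$, since otherwise \eqref{Qlow} is clear. Let $\Delta=[a,b]$ be the closure of the component of $\{x\in\K:u(x+ir)>\gamma\}$ that contains $x_0$. By Lemma \ref{key}, $F(\Delta)\leq CQ(r)$. Since $F(e^Tx_0)>F(x_0)$, for small $r$ the point $b$ is interior to $\K$. Hence $u(b+ir)=\gamma$.

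If $b-a<2r$, Harnack's inequality in the upper half-plane gives $\gamma\geq c\,u(x_0+ir)\geq c\,u(x_0)$, and we are done. Otherwise put
$$v(z)=u(z)+\int_\Delta\ln\frac{2|\K|}{|z-t|}\,dF(t).$$
In the disc $|z-b|<b-a$ we have $v\geq u\geq0$, and $v$ is harmonic off the slit $[b,\infty)$. On $(a,b)$ the function $v$ is concave, since up to a constant it is the potential of a positive measure on $\mathbb R\setminus(a,b)$. So $v((a+b)/2)\geq v(x_0)/2\geq u(x_0)/2$. By \eqref{slit},
$$c\sqrt r\leq v(b+ir)\leq\gamma+F(\Delta)\ln(2|\K|/r)\leq CQ(r)E .$$
This is \eqref{Qlow}. The last statement follows from $\nu=ds+\alpha s\,dx$.
\end{proof}

\begin{remark}
When all adjacent pieces are separated by gaps, \cite[Theorem 2]{R2} shows that $\nu$ is purely singular. We do not claim this in general. By Example \ref{digits}, singularity would not suffice for the next theorem.
\end{remark}

\begin{theorem}\label{Th3}
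Let $\mu$ and $\wt\mu$ be arithmetically self-similar measures other than the Lebesgue measure, with the same $p$ and commensurable $T$, $\wt T$. Then the counting function of $\T_\mu\otimes\T_{\wt\mu}$ satisfies
$$\N_\otimes(t)\sim\frac{\ln(1/t)\,s_\otimes(\ln(1/t))}{t^{1/p}},\qquad t\to+0,$$
where the periodic function $s_\otimes$ is not Lipschitz. In particular, it is not constant, and $s$ and $\wt s$ have a common nonzero frequency.
\end{theorem}

\begin{proof}
The asymptotics is given by Corollary \ref{Cor2}. Suppose that $s_\otimes$ is Lipschitz. By \eqref{nuconv}, for all intervals $Y,\wt Y$ of length $1$, all $y_*$ and all $r>0$,
\begin{equation}\label{lip}
(\nu\times\wt\nu)\big\{(y,\wt y)\in Y\times\wt Y:\ |y+\wt y-y_*|\leq r\big\}\leq Cr .
\end{equation}
We will find a logarithmic singularity that contradicts \eqref{lip}.

\emph{Step $1$.} By \eqref{lip}, $Q(r)\wt Q(r)\leq Cr$. Together with Theorem \ref{Th2} this gives
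$$Q(r)+\wt Q(r)\leq C\sqrt r\,\ln(1/r).$$
Hence the logarithmic potentials $u$ and $\wt u$ are locally H\"older continuous of every order less than $1/2$, away from the origin.

Let $\Delta\subset\K$ be a closed interval on which $u>0$. Since $u(x+ir)\geq u(x)$ and $Q(r)E\to0$, Lemma \ref{key} applies to $\Delta$ for all small $r$. Thus $F(\Delta)=0$. As $F(e^{-T}x_0)<F(x_0)<F(e^Tx_0)$, the component of $\{x>0:u(x)>0\}$ that contains $x_0$ is an interval $(a,b)\subset\K$. On it $F$ is constant, and $u(a)=u(b)=0$. Define $(\wt a,\wt b)$ in the same way.

\emph{Step $2$.} We use the right end of the first interval and the left end of the second. The functions
$$H(w)=u(b-w^2),\qquad\wt H(w)=\wt u(\wt a+w^2)$$
are positive and harmonic for small $w$ with $\re w>0$. Put $h(\rho)=H(\rho)/\rho$ and $\wt h(\rho)=\wt H(\rho)/\rho$. By \eqref{slit} and H\"older continuity, for every $\varepsilon>0$ and small $\rho>0$,
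\begin{equation}\label{hbounds}
c\leq h(\rho)\leq C(\varepsilon)\rho^{-\varepsilon},\qquad c\leq\wt h(\rho)\leq C(\varepsilon)\rho^{-\varepsilon}.
\end{equation}
By Harnack's inequality, the functions $H(\rho w)/H(\rho)$ form a normal family as $\rho\to0$. Each limit $U$ is positive and harmonic in $\re w>0$, and $U(1)=1$. The Herglotz representation gives
$$U(w)=\kappa\re w+\int\frac{\re w}{|w-iy|^2}\,\sigma(dy),\qquad\kappa\geq0,\ \sigma\geq0 .$$
So $U(1/2)\geq1/2$, with equality only for $U=\re w$. Therefore $\liminf h(\rho/2)/h(\rho)\geq1$ as $\rho\to0$, and the same is true for $\wt h$.

By \eqref{hbounds}, the lower limit of the product of these two ratios is at most $1$. So both ratios tend to $1$ along some sequence $\rho\to0$. Along this sequence $H(\rho w)/H(\rho)$ and $\wt H(\rho w)/\wt H(\rho)$ both tend to $\re w$.

\emph{Step $3$.} Put $r=\rho^2$, with $\rho$ in this sequence. Then
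$$\frac{u(b+rz)}{u(b-r)}\to\re\sqrt{-z}$$
locally uniformly off $[0,\infty)$. These functions are nonnegative and increase with $|\im z|$. Hence they are locally uniformly bounded in $\mathbb C$ and converge in $L^1_{\rm loc}(\mathbb C)$. So their Riesz measures converge vaguely. The same applies to $\wt u(\wt a-rz)$. Thus the measures $dF/u(b-r)$ and $d\wt F/\wt u(\wt a+r)$, written in the coordinates $x=b+r\xi$ and $\wt x=\wt a-r\eta$, converge to
$$\frac{\mathbf 1_{\xi>0}\,d\xi}{2\pi\sqrt\xi}\qquad\text{and}\qquad\frac{\mathbf 1_{\eta>0}\,d\eta}{2\pi\sqrt\eta}.$$

Fix a large $R$ and consider the open set
$$\Omega_R=\{(\xi,\eta):\ 0<\xi,\eta<R,\ \ |\xi/b-\eta/\wt a|<1\}.$$
On $\Omega_R$ we have $|\ln x+\ln\wt x-\ln(b\wt a)|\leq2r$ for small $r$. The measure $dF$ is the image of $e^{\alpha y}\nu(dy)$ under $x=e^y$. So by \eqref{lip} the corresponding set of pairs $(x,\wt x)$ has $dF\times d\wt F$-measure at most $Cr$ for small $r$, with $C$ independent of $R$. By \eqref{hbounds}, $u(b-r)\,\wt u(\wt a+r)\geq cr$. Passing to the limit, we obtain
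$$\iint_{\Omega_R}\frac{d\xi\,d\eta}{\sqrt{\xi\eta}}\leq C$$
for all $R$. But this integral grows like $\ln R$, a contradiction.
\end{proof}

\section{Small deviations asymptotics}

Consider the Brownian sheet $\mathbb W_d$ in $L_2(\mu)$, where $\mu=\mu_1\otimes\dots\otimes\mu_d$ and the $\mu_j$ are self-similar measures as in \S5. Let $p=\min p_j$. Call $\mu_j$ \emph{leading} if $p_j=p$, and let $\varkappa+1$ be the number of leading factors. The covariance operator is $\bigotimes_j\T_{\mu_j}$. By Theorem \ref{Th1},
\begin{equation}\label{sheet}
\N_\otimes(t)\sim\frac{\ln^\varkappa(1/t)\,S(\ln(1/t))}{t^{1/p}},\qquad
\wh S(\omega)=\frac{Z_0(\omega)(\alpha+i\omega)^\varkappa}{\varkappa!}\prod_{p_j=p}\wh s_j(\omega),
\end{equation}
where $S$ is positive and periodic.

We use the following result of Sytaya \cite{Syt} (see also \cite[Theorem 2]{Lif}).

\begin{proposition}\label{syt}
Let $\xi_n$ be independent standard normal variables, and let $\lambda_n>0$, $n\in\mathbb N$, be summable. Put $\Phi(q)=\frac12\sum_n\ln(1+2q\lambda_n)$ and define $q=q(r)$ by $\Phi'(q)=r$. Then
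$$\mathbf P\Big\{\sum_n\lambda_n\xi_n^2\leq r\Big\}\sim\frac{\exp(qr-\Phi(q))}{\sqrt{2\pi q^2|\Phi''(q)|}},\qquad r\to0 .$$
\end{proposition}

\begin{theorem}\label{Th4}
There is a continuous positive periodic function $\zeta$ such that, as $\varepsilon\to0$,
\begin{equation}\label{small}
\ln\mathbf P\{\|\mathbb W_d\|_\mu\leq\varepsilon\}\sim-\varepsilon^{-\frac2{p-1}}\ln^{\frac{\varkappa p}{p-1}}(1/\varepsilon)\;\zeta\Big(\ln\frac1\varepsilon+\frac\varkappa2\ln\ln\frac1\varepsilon\Big).
\end{equation}
The function $\zeta$ is constant if and only if $S$ is constant.

Suppose that there are at most two leading factors, or that all factors are leading and there are at most two different measures among them. Then $\zeta$ is non-constant if and only if the leading measures are arithmetic, differ from the Lebesgue measure, and have commensurable $T_j$.
\end{theorem}

\begin{proof}
By the Karhunen--Lo\`eve expansion, Proposition \ref{syt} applies with $r=\varepsilon^2$. From \eqref{sheet} and dominated convergence,
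$$\Phi(q)=\int_0^\infty\frac{q\,\N_\otimes(t)}{1+2qt}\,dt\sim\ln^\varkappa q\cdot\Phi_0(q),\qquad
\Phi_0(q):=\int_0^\infty\frac{q\,t^{-\alpha}S(\ln(1/t))}{1+2qt}\,dt .$$
The function $\Phi_0$ is concave and increasing. It equals $q^\alpha h(\ln q)$, where $h$ is positive and periodic, and
$$\wh h(\omega)=\frac{2^{z-1}\pi}{\sin\pi z}\,\wh S(\omega),\qquad z=\alpha+i\omega .$$
The multiplier has no zeros, so $h$ is constant if and only if $S$ is.

Put $\Psi(r)=\max_{q>0}(\Phi_0(q)-qr)$. Let $T$ be a period of $S$. Since $\Phi_0(e^Tq)=e^{\alpha T}\Phi_0(q)$, we have
$$\Psi(r)=r^{-\alpha/(1-\alpha)}\zeta_0(\ln(1/r)),$$
where $\zeta_0$ is continuous, positive and $(1-\alpha)T$-periodic. By concavity, $\Phi_0(q)=\min_{r>0}(\Psi(r)+qr)$. So $\zeta_0$ is constant if and only if $h$ is.

Both $q\Phi'(q)$ and $q^2|\Phi''(q)|$ lie between $c\,\N_\otimes(1/q)$ and $\Phi(q)$, so they are of order $q^\alpha\ln^\varkappa q$. Put $\phi=\big(\ln(1/r)/(1-\alpha)\big)^\varkappa$. The functions $\Phi(q)-qr$ and $\phi\Phi_0(q)-qr$ both attain their maxima at points $q\asymp(\phi/r)^{1/(1-\alpha)}$. In this range $\Phi\sim\phi\Phi_0$, and the second maximum is of order $\phi q^\alpha$. The denominator in Proposition \ref{syt} contributes $O(\ln q)$ to the logarithm. Therefore
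$$-\ln\mathbf P\{\|\mathbb W_d\|^2_\mu\leq r\}\sim\phi\,\Psi(r/\phi)=\phi^{\frac p{p-1}}r^{-\frac1{p-1}}\zeta_0(\ln(\phi/r)).$$
This is \eqref{small}, with $\zeta(x)=C\zeta_0(2x+C')$ for suitable constants $C>0$ and $C'$.

We turn to the last statement. If one of the listed conditions fails, the leading $s_j$ have no common nonzero frequency, and $S$ is constant. Suppose that all of them hold. If there are at most two leading factors, then by Theorem \ref{Th2} or \ref{Th3} the periodic measure of their product does not have a bounded density. The same is true after convolution with the nonzero positive measure $\m_0$, so $S$ is not constant. In the other case $Z_0\equiv1$, and Theorem \ref{Th3} gives a nonzero frequency common to all $s_j$.
\end{proof}

\begin{remark}
For $d=1$, the equivalence between constancy of $\zeta$ and of $S$ is due to Rastegaev \cite[\S5]{R2}. If $\varkappa\geq1$ and $\zeta$ is non-constant, the term $\frac\varkappa2\ln\ln\frac1\varepsilon$ in \eqref{small} cannot be omitted, because it runs through all phases. The formulas of \cite[Example 2]{R} should be corrected by this shift.
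\end{remark}

\begin{example}
Let all $\mu_j$ be the classical Cantor measure, so that $p=\log_26$ and $T=\ln6$. Then for every $d$
$$\ln\mathbf P\{\|\mathbb W_d\|_\mu\leq\varepsilon\}\sim-\varepsilon^{-2\log_32}\ln^{(d-1)\log_36}(1/\varepsilon)\;\zeta\Big(\ln\frac1\varepsilon+\frac{d-1}2\ln\ln\frac1\varepsilon\Big),$$
where $\zeta$ has period $\frac12\ln3$ and is not constant.
\end{example}

\begin{thebibliography}{99}

\bibitem{NP} Nazarov A., Petrova Yu., \emph{$L_2$-small ball asymptotics for Gaussian random functions: a survey}, Probab. Surv. {\bf 20} (2023), 608--663; arXiv:2305.08927.

\bibitem{KNN} Karol' A., Nazarov A., Nikitin Ya., \emph{Small ball probabilities for Gaussian random fields and tensor products of compact operators}, Trans. Amer. Math. Soc. {\bf 360} (2008), no.~3, 1443--1474.

\bibitem{R} Rastegaev N.~V., \emph{On spectral asymptotics of the tensor product of operators with almost regular marginal asymptotics}, arXiv:1804.00187.

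\bibitem{KL} Kigami J., Lapidus M.~L., \emph{Weyl's problem for the spectral distribution of Laplacians on p.c.f. self-similar fractals}, Comm. Math. Phys. {\bf 158} (1993), no.~1, 93--125.

\bibitem{SV} Solomyak M., Verbitsky E., \emph{On a spectral problem related to self-similar measures}, Bull. London Math. Soc. {\bf 27} (1995), no.~3, 242--248.

\bibitem{Naz} Nazarov A.~I., \emph{Logarithmic $L_2$-small ball asymptotics with respect to self-similar measure for some Gaussian processes}, J. Math. Sci. (N.~Y.) {\bf 133} (2006), no.~3, 1314--1327.

\bibitem{R2} Rastegaev N.~V., \emph{On the spectrum of the Sturm--Liouville problem with arithmetically self-similar weight}, arXiv:2011.13064.

\bibitem{VSh} Vladimirov A.~A., Sheipak I.~A., \emph{On the Neumann problem for the Sturm--Liouville equation with Cantor-type self-similar weight}, Funct. Anal. Appl. {\bf 47} (2013), no.~4, 261--270.

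\bibitem{Sab} Sabot C., \emph{Spectral analysis of a self-similar Sturm--Liouville operator}, arXiv:math-ph/0401056.

\bibitem{FKZ} Foss S., Korshunov D., Zachary S., \emph{Convolutions of long-tailed and subexponential distributions}, arXiv:0810.1994.

\bibitem{Lenz} Lenz D., \emph{Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals}, Comm. Math. Phys. {\bf 227} (2002), 119--130.

\bibitem{GS} Goldstein M., Schlag W., \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. {\bf 154} (2001), 155--203.

\bibitem{Sen} Seneta E., \emph{Regularly varying functions}, Lecture Notes in Math., vol.~508, Springer, Berlin, 1976.

\bibitem{KK} Kac I.~S., Krein M.~G., \emph{On the spectral functions of the string}, Amer. Math. Soc. Transl. (2) {\bf 103} (1974), 19--102.

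\bibitem{Syt} Sytaya G.~N., \emph{On some asymptotic representations of the Gaussian measure in a Hilbert space}, Theory of Stochastic Processes {\bf 2} (1974), 93--104 (in Russian).

\bibitem{Lif} Lifshits M.~A., \emph{On the lower tail probabilities of some random series}, Ann. Probab. {\bf 25} (1997), no.~1, 424--442.

\end{thebibliography}
\end{document}
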